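\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}

\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{observation}{Observation}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\Ksp{\mathbb{K}}
\newcommand\Ssp{\mathbb{S}}
\newcommand\fA{\mathfrak{A}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\sR{\mathscr{R}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{\bfseries The Isomorphism Class of the Regular C*-algebra of an Integral Domain}
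\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuntz and Li showed that the regular C*-algebra of an integral domain $R$ with finite quotients is purely infinite and simple. We determine this algebra up to isomorphism, in terms of explicit arithmetic invariants, whenever the quotient field of $R$ is finitely generated. For every countable $R$ we compute the torsion in its K-theory and the class of the unit. For the $S$-integers of a global field, the torsion compares the roots of unity in the field with those in its completions at $S$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\medskip
\noindent{\scriptsize{\bf 2020 Math.\ Subject Classification.} Primary: 46L05, 46L80; Secondary: 11R04, 11R58, 55P42.}

\section{Introduction}

In \cite{CuLi1}, Cuntz and Li attached a C*-algebra $\fA[R]$ to every integral domain $R$ which has finite quotients and is not a field. It is generated by the operators on $\ell^2(R)$ which come from addition and multiplication. Their main theorem says that $\fA[R]$ is purely infinite and simple. For countable $R$ it is one of the algebras classified by Kirchberg and Phillips, and the question is which one.

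The answers known to us concern rings of integers. For number fields, the K-theory was computed by Cuntz and Li \cite{CuLi2} and by Li and L\"uck \cite{LiLu}. It is free abelian, and all the resulting algebras are isomorphic. Bruce, Kubota and Takeishi \cite{BKT} gave a second proof, using groupoid homology. In positive characteristic, $\F_q[T]$ was treated in \cite{CuLi3}. For a function field with a single infinite place, of degree $f$, Li \cite{Li} computed the K-theory after inverting $(q^f-1)/(q-1)$, and showed that the torsion detects $f$ when $f$ is prime to $q-1$. The torsion subgroup itself was left undetermined there because of extension problems.

In the present paper we allow any countable $R$, of any characteristic. Let $K$ be its quotient field, $\mu$ the group of roots of unity in $K$, $m=\#\mu$ and $\Gamma\cong K^\times/\mu$. For each prime $\ell$ we define a power $c_\ell$ of $\ell$ by comparing the index of $aR$ in $R$ with the $\ell$-adic determinant of $a$. If $\Gamma$ is free abelian, as it is for every finitely generated field, we prove that
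\[
K_*(\fA[R])\cong\Big(\Z^{m-1}\oplus\bigoplus_\ell\Z/c_\ell\Big)\otimes\Lambda^*\Gamma .
\]
The only exceptions are the orders in totally imaginary number fields, where $\Z^{m}$ replaces $\Z^{m-1}$. We also locate the class of the unit, and so obtain a complete classification (Theorems \ref{Kth} and \ref{class}). If $\Gamma$ is not free, we still determine the torsion subgroup and the class of the unit, but we identify the torsion-free quotient only after inverting $m$.

We also evaluate the invariants for the $S$-integers of a global field (Theorem \ref{Sint}). This covers the rings of integers of all global function fields, with any number of infinite places, and solves the extension problems of \cite{Li}. In contrast with \cite{LiLu}, the subrings of $\Q$ already give infinitely many different algebras.

The proof compares two estimates for the torsion. An upper bound comes from the spectral sequence for the action of $\Gamma$, which is also used in \cite{BKT}. Its $E^2$-term is found by transfer computations like those in \cite{CuLi2}, \cite{LiLu}, \cite{BKT}, and, as in \cite{LiLu}, with the help of a theorem of Langer and L\"uck \cite{LaLu}. Chern characters (see \cite{BKT}, \cite{PrYa}) do not detect differentials with torsion values. We therefore prove a matching lower bound, by showing that the crossed product by the additive group is described $\ell$-adically by a sphere. The idea of attaching $\ell$-adic spheres to vector spaces over local fields is due to Clausen \cite{Cla}; we construct the sphere we need directly.

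\section{Ring-theoretical Invariants}

From now on, $R$ is a countable integral domain which is not a field, and $R/aR$ is finite for all $a\in R^\times=R\setminus\{0\}$. Let $\hat R=\varprojlim R/aR$ and $\sR=K\otimes_R\hat R$. This is a totally disconnected locally compact ring, in which $K$ is dense and $\hat R$ is compact and open.

We use the following results of \cite{CuLi1}. The algebra $\fA[R]$ is purely infinite, simple and nuclear. Its stabilization is
\[
\fA(R)=C_0(\sR)\rtimes K\rtimes K^\times ,
\]
and $\fA[R]$ is the corner cut out by the characteristic function of $\hat R$. The UCT holds by \cite{Tu}, since $K\rtimes K^\times$ is amenable. By the Kirchberg--Phillips theorem (\cite{Ror}, Theorem 8.4.1), $\fA[R]$ is thus determined by $(K_0,[1],K_1)$, and $\fA(R)$ by $(K_0,K_1)$. We write $K_*=K_0\oplus K_1$ and grade exterior algebras by parity.

The ring $R$ is noetherian of dimension one. By the Krull--Akizuki theorem its integral closure is a Dedekind ring with finite quotients, so $K$ embeds into a non-archimedean local field. Hence $\mu$ is a finite cyclic group. We fix a generator $\zeta$ and a decomposition $K^\times=\mu\times\Gamma$. The group $\Gamma$ is torsion-free, and it has infinite rank because $K$ contains $\Q$ or $\F_p(T)$.

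The index $N(a)=\#R/aR$ extends to a homomorphism $N\colon K^\times\to\Q_{>0}$, and we put $N(0)=0$. For a prime $\ell\neq\chr K$, the $\Z_\ell$-module $R_\ell=\varprojlim R/\ell^eR$ is free of rank $d_\ell$, where $N(\ell)=\ell^{d_\ell}$. So $d_\ell=0$ means that $\ell$ is invertible in $R$. For $a\in R^\times$, the group $R_\ell/aR_\ell$ is the $\ell$-part of $R/aR$. Therefore
\[
\chi_\ell(a)=\frac{\det(a\mid R_\ell)}{N(a)}
\]
defines a homomorphism $\chi_\ell$ from $K^\times$ to the unit group $\Z_\ell^*$.

Call $R$ \emph{exceptional} if it is an order in a totally imaginary number field.

\begin{lemma}\label{poly}
Let $\chr K=0$ and suppose that, for some $k\geq0$,
\begin{equation}\label{diff}
\sum_{j=0}^{k+1}(-1)^j\binom{k+1}{j}N(a+jb)=0\qquad\text{for all }a,b\in K.
\end{equation}
Then $R$ is exceptional.
\end{lemma}

\begin{proof}
The function $x\mapsto N(a+xb)$ is a polynomial of degree at most $k$ on each $\frac1n\Z$, hence on $\Q$. By interpolation, $N$ is polynomial on every finite-dimensional $\Q$-subspace of $K$. Being multiplicative, it satisfies $N(x)=x^d$ on $\Q$, for some even $d>0$. Here $d=d_2\leq[K:\Q]$, because lifts of a basis of $R/2R$ are linearly independent over $\Q$.

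For $a\in K$, the polynomial $P_a(x)=N(x-a)=x^dN(1-a/x)$ is monic of degree $d$. The function $f\mapsto N(f(a))$ on $\Q[X]$ is multiplicative, and it is polynomial in the coefficients of $f$ when the degree is bounded. So it extends to a multiplicative function on $\overline\Q[X]$, which sends $\alpha-X$ to $P_a(\alpha)$. Splitting $P_a$ into linear factors, we find $N(P_a(a))=0$, that is, $P_a(a)=0$.

It follows that $[K:\Q]=d$ and that $P_a$ is the characteristic polynomial of $a$ if $a$ is primitive. Primitive elements are Zariski dense, so $N=N_{K/\Q}$. As $N\geq0$, the field has no real place. Finally, for $a\in R$ the characteristic polynomial $P_a$ is integer-valued on $\Z$, whence $d!\,\mathrm{Tr}_{K/\Q}(R)\subset\Z$. The trace form is non-degenerate and $R$ contains a basis of $K$, so $R$ is a finitely generated group.
\end{proof}

If $R$ is not exceptional, then every $\chi_\ell$ is non-trivial. For $d_\ell=0$ this is clear. For $d_\ell>0$, triviality of $\chi_\ell$ would give (\ref{diff}) with $k=d_\ell$.

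\begin{defi}
If $R$ is not exceptional and $\ell\neq\chr K$, let $g_\ell$ be the largest power of $\ell$ with $\chi_\ell(K^\times)\subset1+g_\ell\Z_\ell$, and set
\[
c_\ell=g_\ell/\gcd(g_\ell,m).
\]
In all other cases set $c_\ell=1$. Let $c(R)$ be the formal product of all $c_\ell$, and let $c_0(R)$ be the product of those $c_\ell$ for which $\ell$ is invertible in $R$.
\end{defi}

\begin{observation}\label{obs}
\begin{enumerate}
\item $c_0(R)=h/\gcd(h,m)$, where $h=\gcd\{N(a)-1: a\in R^\times\}$. In particular, $c_0(R)$ is finite.
\item If $c_\ell>1$, then $\chi_\ell(\zeta)=1$.
\end{enumerate}
\end{observation}

\begin{proof}
If $\ell$ is invertible in $R$, then $\chi_\ell=N^{-1}$, so $g_\ell$ is the $\ell$-part of $h$. Otherwise $\ell$ divides some $N(a)$, and so it does not divide $h$. This proves (i). If $c_\ell>1$, then $\chi_\ell$ takes values in $1+\ell\Z_\ell$. For $\ell=2$ it even takes values in $1+4\Z_2$, because $m$ is then even. In either case its image is torsion-free.
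\end{proof}

\section{Two Intermediate Crossed Products}

We form $\fA(R)$ in three steps:
\[
B=C_0(\sR)\rtimes K,\qquad D=B\rtimes\mu,\qquad\fA(R)=D\rtimes\Gamma.
\]
This section describes the K-groups of $B$ and $D$ as modules over $K^\times$.

\subsection{Preparations}

A \emph{lattice} is an $R$-submodule $\fa\subset K$ with $aR\subset\fa\subset a^{-1}R$ for some $a\in R^\times$. We put $N(\fa)=N(a)/[\fa:aR]$. Every lattice contains a $\mu$-invariant one. The closure $\overline\fa$ in $\sR$ is compact and open, and $\sR/\overline\fa=K/\fa$. Let $e_\fa$ be the characteristic function of $\overline\fa$.

Let $H$ be $\{1\}$ or $\mu$. Then $B\rtimes H$ is the inductive limit of the algebras $C_0(K/\fa)\rtimes K\rtimes H$, for $H$-invariant lattices $\fa$. In such an algebra $e_\fa$ is a full projection with corner $C^*(\fa\rtimes H)$. For $\fb\subset\fa$, the bimodule $e_\fa(C_0(K/\fb)\rtimes K\rtimes H)e_\fb$ is $C^*(\fa\rtimes H)$. Thus
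\begin{equation}\label{lim}
K_*(B\rtimes H)=\varinjlim_\fa K_*(C^*(\fa\rtimes H)),
\end{equation}
where the connecting maps are the transfers, given by restricting modules to $C^*(\fb\rtimes H)$. In the same way, Shapiro's lemma gives
\begin{equation}\label{limH}
H_*(K;C_c(\sR,\Z))=\varinjlim_\fa H_*(\fa;\Z),
\end{equation}
again along transfers. In both limits, $b\in K^\times$ acts through the isomorphisms $\fa\to b\fa$.

Recall that for a torsion-free abelian group $\Delta$, both $K_*(C^*(\Delta))$ and $H_*(\Delta;\Z)$ are naturally isomorphic to the torsion-free group $\Lambda^*\Delta$. A subscript $(\ell)$ will denote localization at $\ell$.

\subsection{The Additive Group}

If $\chr K=0$, let $a\in K^\times$ act on $\Lambda^k_\Q K$ by $a\cdot x=N(a)^{-1}\Lambda^k(a)x$, and put
\[
M_k=\bigcup_{a\in R^\times}a\cdot\Lambda^kR .
\]
If $\chr K=p$, put $M_0=\Z[1/p]$, with $a$ acting by $N(a)^{-1}$, and $M_k=0$ for $k>0$. In both cases let $M=\bigoplus_kM_k$.

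\begin{proposition}\label{KB}
The union above is directed, and $K_i(B)\cong\bigoplus_{k\equiv i\,(2)}M_k$ as $K^\times$-modules, with $[e_R]$ corresponding to $1\in M_0$. For $\ell\neq\chr K$ we also have $H_k(K;C_c(\sR,\Z))_{(\ell)}\cong(M_k)_{(\ell)}$.
\end{proposition}

\begin{proof}
Let $\chr K=0$. In K-theory and in homology, the inclusion $\Lambda^*\fb\to\Lambda^*\fa$ followed by the transfer is multiplication by $[\fa:\fb]$. The inclusion is a rational isomorphism. Hence the embeddings $\Lambda^*\fa\to\Lambda^*_\Q K$, $x\mapsto N(\fa)^{-1}x$, are compatible with the transfers. They identify (\ref{lim}) and (\ref{limH}) equivariantly with $M$.

Let $\chr K=p$. A finite subgroup of $R$ meets $aR$ trivially once $a$ is sufficiently divisible, and it then lies in an additive complement $F$ of $aR$. So the full corner $e_RBe_R=C(\hat R)\rtimes R$ is the limit of matrix algebras $C(R/aR)\rtimes F$. It is a UHF algebra of type $p^\infty$. Thus $K_1(B)=0$ and $K_0(B)=\Z[1/p]$, with $[e_\fa]=N(\fa)^{-1}$. The group (\ref{limH}) is $\Z[1/p]$ in degree $0$ and is $p$-torsion in positive degrees.
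\end{proof}

We write $\Z_\ell(\chi_\ell)$ for $\Z_\ell$ with $K^\times$ acting through $\chi_\ell$, and similarly for other $\Z_\ell$-modules.

\begin{lemma}\label{delta}
For $\ell\neq\chr K$ there is an equivariant map $\delta\colon M\to\Z_\ell(\chi_\ell)$ which vanishes on $M_k$ for $k\neq d_\ell$ and induces isomorphisms $M/\ell^eM\cong\Z/\ell^e$ for all $e$. If $d_\ell=0$, then $\delta(1)=1$.
\end{lemma}

\begin{proof}
In positive characteristic, take the inclusion $\Z[1/p]\subset\Z_\ell$. In characteristic zero put $d=d_\ell$. The element $\ell\in K^\times$ acts on $M_k$ as the automorphism $\ell^{k-d}$, so $M_k$ is $\ell$-divisible for $k\neq d$. On $M_d$ let $\delta$ be the restriction of $\Lambda^d_\Q K\to(\Lambda^d_{\Z_\ell}R_\ell)\otimes\Q\cong\Q_\ell$, using a basis of $R_\ell$. Then $\delta(a\cdot x)=\chi_\ell(a)\delta(x)$. Moreover $\delta$ maps $\Lambda^dR$ into $\Z_\ell$, bijectively modulo $\ell^e$. The same is then true for each $a\cdot\Lambda^dR$, and for the directed union.
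\end{proof}

\begin{lemma}\label{acyc}
If $R$ is not exceptional, there is a finite set $\Sigma\subset K^\times$ such that $H_*(H;M\otimes\Q)=0$ for every subgroup $H\subset K^\times$ containing $\Sigma$.
\end{lemma}

\begin{proof}
As $H$ is abelian, the action of $z\in\Q[H]$ on a module induces multiplication by the augmentation of $z$ on homology. So it suffices to find finitely many $z\in\Q[K^\times]$ of non-zero augmentation such that each $M_k\otimes\Q$ is annihilated by one of them.

For $k=0$ take $[a]-N(a)^{-1}$, with $a\in R^\times$ not a unit. This settles positive characteristic. For $k\neq d_2$ the element $[2]-2^{k-d_2}$ will do; it depends on $k$, but its support does not, and only the supports matter. If $k=d_2\geq1$, Lemma \ref{poly} provides $a,b$ for which (\ref{diff}) fails. Then
\[
z=\sum_{j=0}^{k+1}(-1)^j\binom{k+1}{j}N(a+jb)\,[a+jb]
\]
(omitting any term with $a+jb=0$) has non-zero augmentation. It acts as $\sum_j(-1)^j\binom{k+1}{j}\Lambda^k(a+jb)$. This is zero, because $\Lambda^k(a+jb)$ is a polynomial of degree at most $k$ in $j$.
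\end{proof}

\subsection{The Roots of Unity}

Put $L=K_0(D)$, and let $t$ be a generator of the dual action of $\hat\mu$ on $D$. The inclusions $B\subset D\subset D\rtimes\hat\mu$ and Takai duality give $\Gamma$-equivariant maps $\ind\colon K_0(B)\to L$ and $\res\colon L\to K_0(B)$. As for any action of $\mu$,
\[
\res\circ\ind=\sum_{j=0}^{m-1}\zeta^j,\qquad\ind\circ\res=\sum_{j=0}^{m-1}t^j .
\]
After inverting $m$, we have the idempotent $\varepsilon=1-\frac1m\sum_jt^j$ on the K-theory of any crossed product by $\mu$.

Note that $K_1(B)^\mu=0$: either $K_1(B)=0$, or $-1\in\mu$ acts by $-1$ on this torsion-free group. So $M^\mu=K_0(B)^\mu$.

\begin{proposition}\label{KD}
\begin{enumerate}
\item $K_1(D)=0$, and $L$ is torsion-free.
\item The image of $\ind$ is the fixed subgroup $L^t$, and the image of $\res$ is $M^\mu$.
\item $J=L/L^t$ is isomorphic to $\Z^{m-1}$, and $\Gamma$ acts trivially on it.
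\item Evaluation at $0$ and inclusion,
\[
C^*(\mu)\longleftarrow C_0(\sR)\rtimes\mu\longrightarrow D,
\]
induce isomorphisms on $\varepsilon K_*(\,\cdot\,)[1/m]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We use (\ref{lim}). In positive characteristic $\fa\rtimes\mu$ is locally finite, so its C*-algebra is AF. In characteristic zero $m$ is even, and $\fa\rtimes\mu$ is a directed union of groups $\Z^n\rtimes\mu$ in which $\mu$ acts freely on $\Z^n\setminus\{0\}$. The C*-algebra of such a group has free abelian $K_0$ and trivial $K_1$ (\cite{LaLu}, Theorem 0.1).

(ii) Let $\sigma$ be an automorphism of a C*-algebra $A$ with $\sigma^m=1$. Then $A\rtimes_\sigma\Z$ is the mapping torus of the dual automorphism of $A\rtimes\Z/m$ (\cite{Bla}, 10.3.2; compare \S10.7). So the image of $K_0(A\rtimes\Z)$ in $K_0(A\rtimes\Z/m)$ is the subgroup fixed by the dual automorphism. If $K_1(A)^\sigma=0$, then $K_0(A)\to K_0(A\rtimes\Z)$ is onto, by the Pimsner--Voiculescu sequence. Apply this to $(B,\zeta)$ and to $(D,t)$.

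(iii) We have $K_0(C^*(\fa\rtimes\mu))=K^0_\mu(\fa^\vee)$, where $\fa^\vee$ is the Pontrjagin dual. Here $t$ acts by tensoring with a faithful character, and the transfer is the direct image along the finite covering $\fa^\vee\to\fb^\vee$. For $1\neq\omega\in\mu$, the fixed set $\Fix(\omega)\subset\fa^\vee$ is the dual of the finite group $\fa/(1-\omega)\fa$. For an equivariant vector bundle $E$ put
\[
\theta(E)(\omega)=\sum_{y\in\Fix(\omega)}\tr(\omega\mid E_y)\in\Z[e^{2\pi i/m}].
\]
The trace of $\omega$ on a fibre of a direct image is the sum of its traces at the fixed preimages. So $\theta$ is compatible with transfers. It is also compatible with the isomorphisms $\fa\to b\fa$. Thus it defines a $K^\times$-invariant homomorphism on $L$, whose image is finitely generated and free.

We claim that $\ker\theta=L^t$. Since $\theta(tx)(\omega)=t(\omega)\theta(x)(\omega)$ and $t(\omega)\neq1$, we have $L^t\subset\ker\theta$. Conversely, let $x\in K^0_\mu(\fa^\vee)$ with $\theta(x)=0$, and let $x'$ be its transfer to $\fb=\fa\cap\bigcap_{\omega\neq1}(1-\omega)\fa$. All of $\Fix(\omega)$ is mapped to $0\in\fb^\vee$. Hence the trace of $\omega\neq1$ on $x'$ is $\theta(x)(\omega)=0$ at the origin, and it is zero at the other fixed points. Now $K^0_\mu(\fb^\vee)\otimes\C$ is the direct sum of its localizations at the elements $\omega\in\mu$, and the summand at $\omega$ is detected on the fixed set of $\omega$ (\cite{Seg}, Proposition 4.1). So only the component of $x'$ at $\omega=1$ can be non-zero, and $(1-t)x'$ is a torsion element. By (i), it vanishes in $L$. This proves (iii), except for the rank of $J$, which follows from (iv).

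(iv) The group $\mu$ acts freely on the totally disconnected space $\sR\setminus\{0\}$, so there is a clopen fundamental domain. Hence $t$ is inner on $C_0(\sR\setminus\{0\})\rtimes\mu$, and $\varepsilon$ vanishes on its K-theory. This proves the claim for the first map.

That map has the section $x\mapsto e_\fa x$, for a $\mu$-invariant lattice $\fa$. It remains to consider the resulting map $K_0(C^*(\mu))\to L$, which sends a representation to the trivial bundle with that fibre. Let $\Theta$ be the ring of functions $\varphi\colon\mu\setminus\{1\}\to\Z[1/m,e^{2\pi i/m}]$ with $\varphi(\omega^k)=\sigma_k(\varphi(\omega))$ for $k$ prime to $m$, where $\sigma_k$ is the Galois automorphism belonging to $k$. By Fourier inversion, characters identify $\varepsilon K_0(C^*(\mu))[1/m]$ with $\Theta$. Also, $\theta$ embeds $\varepsilon L[1/m]\cong J[1/m]$ into $\Theta$. The composite
\[
\Theta\longrightarrow\varepsilon L[1/m]\longrightarrow\Theta
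\]
is multiplication by the function $\omega\mapsto[\fa:(1-\omega)\fa]$. This is a unit of $\Theta$, because $\sum_{j<m}\omega^j=0$ shows that $m$ annihilates $\fa/(1-\omega)\fa$. So both arrows are bijective.
\end{proof}

\section{Representation as a Thom Spectrum}

Our next aim is the torsion in the K-theory of $B\rtimes\Z^n$. Here we have to know more than the module $K_*(B)$, and we work with spectra.

\subsection{Homotopy Orbits}

Let $\Ksp$ be the K-theory functor from separable C*-algebras to the $\infty$-category of spectra (see \cite{LaNi}). It satisfies $\pi_i\Ksp(A)=K_i(A)$ and $\Ksp(\C)=KU$, and it sends semisplit extensions to fibre sequences. We write $E_{hG}$ for the homotopy orbits of a group $G$ acting on a spectrum $E$. The next lemma is a known form of the Baum--Connes isomorphism; we derive the version we need.

\begin{lemma}\label{BC}
Let $G$ be a countable amenable group and $A$ a separable $G$-algebra. Assume that $G$ is torsion-free, or that $A=C_0(Y)$ for a totally disconnected space $Y$ on which all finite subgroups of $G$ act freely. Then there is an equivalence $\Ksp(A)_{hG}\simeq\Ksp(A\rtimes G)$, natural in $A$ and for inclusions of subgroups.
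\end{lemma}

\begin{proof}
The inclusion $A\to A\rtimes G$ is equivariant for the action $\mathrm{Ad}\,u_g$ on the target. Let $G$ act on $M_2(A\rtimes G)$ by $\mathrm{Ad}(u_g\oplus1)$. The two corner embeddings identify the action $\mathrm{Ad}\,u_g$ on $\Ksp(A\rtimes G)$ with the trivial one. This gives a natural map $\alpha\colon\Ksp(A)_{hG}\to\Ksp(A\rtimes G)$ for all $A$.

Both sides are homotopy invariant, stable, exact on equivariantly semisplit extensions and compatible with countable sums. So the algebras for which $\alpha$ is an equivalence form a localizing subcategory of $KK^G$. It contains every algebra $C_0(G,A')$ induced from the trivial group, since $\alpha$ is then given by a corner embedding $A'\to A'\otimes\mathcal K(\ell^2G)$.

By the Higson--Kasparov theorem \cite{HiKa}, in the form of \cite{MeNe}, \S8, the algebras $\mathrm{Ind}_F^GA'$ with $F$ finite generate $KK^G$ as a localizing subcategory. This settles the torsion-free case. Applying it to $\C$ and tensoring with $C_0(Y)$, we see that $C_0(Y)$ lies in the localizing subcategory generated by the algebras $\mathrm{Ind}_F^G(A'\otimes C_0(Y))$. These are induced from the trivial group, because $F$ has a clopen fundamental domain in $Y$.
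\end{proof}

In particular, for a subgroup $\Gamma'\subset\Gamma$ and a $\Gamma$-algebra $A$ we have the homotopy orbit spectral sequence
\begin{equation}\label{ss}
E^2_{i,j}=H_i(\Gamma';K_j(A))\Longrightarrow K_{i+j}(A\rtimes\Gamma').
\end{equation}
It converges with respect to an exhaustive increasing filtration indexed by $i\geq0$. It is natural in $A$ and commutes with directed unions of subgroups.

Let $\Ssp$ be the sphere spectrum. For a totally disconnected compact metrizable space $Z$, let $\Ssp(Z)$ be the colimit of the finite products $\prod_P\Ssp$, where $P$ runs through the clopen partitions of $Z$. Since $\Ksp$ preserves finite products and inductive limits, $\Ksp(C(Z))\simeq KU\wedge\Ssp(Z)$, naturally in $Z$. Let $\Ssp_c(\sR)$ be the fibre of the restriction map $\Ssp(\sR\cup\{\infty\})\to\Ssp(\{\infty\})$. It is connective, and its homology is $C_c(\sR,\Z)$, in degree $0$. Put
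\[
X=\Ssp_c(\sR)_{hK}.
\]
This is a connective spectrum with an action of $K^\times$, and its homology is the module (\ref{limH}).

Let $\Z^n\to K^\times$ be any homomorphism. The finite subgroups of $K\rtimes\Z^n$ consist of translations, so they act freely on $\sR$. Lemma \ref{BC} therefore gives
\begin{equation}\label{thom}
\Ksp(B\rtimes\Z^n)\simeq(KU\wedge X)_{h\Z^n}.
\end{equation}

\subsection{An $\ell$-adic Sphere}

\begin{proposition}\label{sphere}
Let $\ell\neq\chr K$, and let $\Z^n$ act on $B$ through elements $a_1,\dots,a_n\in K^\times$, not necessarily independent. Suppose that the numbers $\chi_\ell(a_i)-1$ generate the ideal $g\Z_\ell\neq0$, where $g$ is a power of $\ell$. Then $K_*(B\rtimes\Z^n)_{(\ell)}$ is the direct sum of a $\Q$-vector space and $(\Z/g)^{2^{n-1}}$.
\end{proposition}

\begin{proof}
We denote the $\ell$-completion of a spectrum by a subscript $\ell$, and put $d=d_\ell$.

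1. Identification of $X_\ell$:

By Proposition \ref{KB} and Lemma \ref{delta}, $H_*(X;\Z/\ell^e)$ is $\Z/\ell^e(\chi_\ell)$, concentrated in degree $d$. The spectrum $X_\ell$ is connective and complete, so its lowest non-zero homotopy group is not $\ell$-divisible. By the Hurewicz theorem this group sits in degree $d$, and some map $\Sigma^d\Ssp\to X_\ell$ is an isomorphism in mod $\ell$ homology. Hence $X_\ell\simeq\Sigma^d\Ssp_\ell$, and $a\in K^\times$ acts with degree $\chi_\ell(a)$. The action of $\Z^n$ is thus classified by a map
\[
f\colon\mathbb T^n=B\Z^n\longrightarrow BGL_1(\Ssp_\ell)
\]
which sends the $i$-th circle to $\chi_\ell(a_i)\in\pi_1BGL_1(\Ssp_\ell)=\Z_\ell^*$. The action on the $KU_\ell$-module $(KU\wedge X)_\ell$ is classified by the composite $f'$ of $f$ with $BGL_1(\Ssp_\ell)\to BGL_1(KU_\ell)$. (For these classifying spaces see \cite{ABGHR}.)

2. Vanishing of the higher twists:

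The map $BGL_1(\Ssp_\ell)\to BGL_1(KU_\ell)$ is an infinite loop map, where addition corresponds to the smash product of modules. Stably, $\mathbb T^n$ is a wedge of spheres $S^{\#I}$, one for each non-empty $I\subset\{1,\dots,n\}$, by means of the projections $\mathbb T^n\to\mathbb T^I\to S^{\#I}$. So
\[
[\mathbb T^n,BGL_1(E)]\cong\bigoplus_{I\neq\emptyset}\pi_{\#I}BGL_1(E)
\]
for $E=\Ssp_\ell$ and $E=KU_\ell$, compatibly. For $k\geq2$ we have $\pi_kBGL_1(E)=\pi_{k-1}E$. This group is finite for $E=\Ssp_\ell$, by Serre's theorem, and it is torsion-free for $E=KU_\ell$. Therefore all components of $f'$ with $\#I\geq2$ vanish.

In other words, $\Sigma^{-d}(KU\wedge X)_\ell$ is the smash product over $KU_\ell$ of $n$ copies of $KU_\ell$, where the $i$-th factor of $\Z^n$ acts only on the $i$-th copy, through $\chi_\ell(a_i)$.

3. The homotopy orbits:

By (\ref{thom}), $\Sigma^{-d}\Ksp(B\rtimes\Z^n)_\ell$ is now the smash product over $KU_\ell$ of the cofibres $KU_\ell/(\chi_\ell(a_i)-1)$. One of these is $KU_\ell/g$. As $\pi_1(KU_\ell/g)=0$, a module endomorphism of $KU_\ell/g$ is determined up to homotopy by its effect on $\pi_0=\Z/g$. So each $\chi_\ell(a_i)-1$ acts on $KU_\ell/g$ by a null map, and the smash product is a sum of $2^{n-1}$ suspensions of $KU_\ell/g$. Hence $\pi_0\oplus\pi_1$ of $\Ksp(B\rtimes\Z^n)_\ell$ is $(\Z/g)^{2^{n-1}}$.

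For any spectrum $E$, the homotopy groups of the fibre of $E_{(\ell)}\to E_\ell$ are $\Q$-vector spaces. In our case the boundary maps into them vanish, being defined on finite groups. The resulting short exact sequences split, because $\Q$-vector spaces are divisible.
\end{proof}

\section{Classification}

Until Theorem \ref{Kth} has been proved, we assume that $R$ is not exceptional. Given a prime $\ell$, call a subgroup $\Gamma'\subset\Gamma$ \emph{large} if $\mu\times\Gamma'$ contains the set $\Sigma$ of Lemma \ref{acyc} and, in case $\ell\neq\chr K$, an element $a$ with $\chi_\ell(a)-1\in g_\ell\Z_\ell^*$. The group $\Gamma$ is large, and it is the directed union of its finitely generated large subgroups.

\subsection{Group Homology}

\begin{lemma}\label{E2}
Let $\Gamma'$ be large and $r=\dim_{\F_\ell}(\Gamma'\otimes\F_\ell)\leq\infty$. The torsion subgroup of $H_i(\Gamma';L)$ is the kernel of the map to $H_i(\Gamma';J)=\Lambda^i\Gamma'\otimes J$, and this map is a rational isomorphism.

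If $c_\ell=1$, there is no $\ell$-torsion. If $c_\ell>1$, then $r\geq1$, and $\delta\circ\res$ maps the $\ell$-primary torsion isomorphically onto
\[
m\,H_i(\Gamma';\Z_\ell(\chi_\ell))\cong\Z/c_\ell\otimes\Lambda^i\Z^{r-1}.
\]
\end{lemma}

Here and below, $\Z^\infty$ is the free abelian group of countably infinite rank.

\begin{proof}
Let $I=\ker(\res)$. Proposition \ref{KD} gives exact sequences
\[
0\to L^t\to L\to J\to0,\qquad0\to I\to L\to M^\mu\to0.
\]
The composites of $\ind$ and $\res$ are multiplication by $m$ on $L^t$ and on $M^\mu$. So $L^t\otimes\Q\cong M^\mu\otimes\Q$, and $I$ embeds into $J$. By Lemma \ref{acyc},
\[
H_*(\Gamma';M^\mu\otimes\Q)=H_*(\mu\times\Gamma';M\otimes\Q)=0.
\]
Thus $L^t$ and $M^\mu$ have torsion homology. The modules $I$ and $J$ are torsion-free with trivial action, so they have torsion-free homology.

The first sequence now yields the first assertion, and shows that the torsion of $H_i(\Gamma';L)$ is the image of $H_i(\Gamma';L^t)$. The boundary maps of the second sequence vanish, so $H_i(\Gamma';L)\to H_i(\Gamma';M^\mu)$ has torsion-free kernel. Hence $\res$ induces
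\begin{equation}\label{im}
\Tors H_i(\Gamma';L)\cong\operatorname{im}\big(H_i(\Gamma';L^t)\to H_i(\Gamma';M^\mu)\big).
\end{equation}

Put $W=\Q_\ell/\Z_\ell$. For a torsion-free module $U$ with $H_*(\Gamma';U\otimes\Q)=0$ there is a natural isomorphism
\begin{equation}\label{bock}
H_i(\Gamma';U)_{(\ell)}\cong H_{i+1}(\Gamma';U\otimes W).
\end{equation}
As $M/M^\mu$ is torsion-free, $M^\mu\otimes W$ is a divisible subgroup of $(M\otimes W)^\mu$. If $\ell=\chr K$, then $M\otimes W=0$. Otherwise $\delta$ identifies $M\otimes W$ with $W(\chi_\ell)$, and if $\chi_\ell(\zeta)\neq1$, then $(M\otimes W)^\mu$ is finite. In both cases $M^\mu\otimes W=0$, so (\ref{im}) has no $\ell$-torsion. In both cases $c_\ell=1$, by definition and by Observation \ref{obs}.

Now let $\chi_\ell(\zeta)=1$. Then $d_\ell$ is even, as $\chi_\ell(-1)=(-1)^{d_\ell}$, and so $K_0(B)\otimes W=W(\chi_\ell)$. Consider
\[
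W(\chi_\ell)\xrightarrow{\ \ind\ }L^t\otimes W\xrightarrow{\ \res\ }M^\mu\otimes W\xrightarrow{\ \delta\ }W(\chi_\ell).
\]
The first map is onto with divisible kernel, and the last is injective. The composite is multiplication by $m$, which is onto with finite kernel. So the outer maps are bijective. Applying (\ref{bock}) to $L^t$, $M^\mu$ and $\Z_\ell(\chi_\ell)$, we identify the $\ell$-part of (\ref{im}) with $mH_i(\Gamma';\Z_\ell(\chi_\ell))$.

The group $H_i(\Gamma';\Z_\ell(\chi_\ell))$ is annihilated by every $\chi_\ell(a)-1$ with $a\in\Gamma'$, so it vanishes if $g_\ell=1$. Let $g_\ell>1$. Lifts $a_1,a_2,\dots$ of a basis of $\Gamma'\otimes\F_\ell$ freely generate a subgroup $\Gamma_0$. Modulo $\ell g_\ell$, the character $\chi_\ell$ maps $\Gamma'$ onto a group of order $\ell$. So $r\geq1$, and we may assume that $\chi_\ell(a_1)-1\in g_\ell\Z_\ell^*$.

The inclusion $\Gamma_0\subset\Gamma'$ is an isomorphism on homology with coefficients in $\F_\ell$. The same then holds for $W(\chi_\ell)$, which is a union of iterated extensions of the trivial module $\F_\ell$, and by (\ref{bock}) for $\Z_\ell(\chi_\ell)$. Finally, $H_*(\Gamma_0;\Z_\ell(\chi_\ell))$ is the Koszul homology of the sequence $(\chi_\ell(a_j)-1)_j$ in $\Z_\ell$. A change of basis over $\Z_\ell$ turns this sequence into $(g_\ell,0,0,\dots)$. The homology is therefore $\Z/g_\ell\otimes\Lambda^i\Z^{r-1}$, and $m(\Z/g_\ell)\cong\Z/c_\ell$.
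\end{proof}

\subsection{Description of the K-groups}

For $A=D$, the spectral sequence (\ref{ss}) is $2$-periodic in $j$ and zero for odd $j$. We drop the index $j$ and write $E^2_i=H_i(\Gamma';L)$ and $E^s=\bigoplus_iE^s_i$. Then $E_i^\infty$ contributes to $K_0$ or $K_1$ according to the parity of $i$.

\begin{proposition}\label{deg}
For $\Gamma'=\Gamma$, all differentials vanish. Every torsion element of $E^2_i$ is represented by a torsion element in the $i$-th filtration step of $K_*(\fA(R))$. The $\ell$-primary torsion of $K_*(\fA(R))$ is annihilated by $c_\ell$.
\end{proposition}

\begin{proof}
It is enough to prove this after localizing at each prime. So we fix $\ell$ and localize all groups at $\ell$. The three assertions pass to directed unions, so we may replace $\Gamma$ by a large subgroup $\Gamma'\cong\Z^n$. Let $T=\Tors K_*(D\rtimes\Gamma')$.

1. The upper bound:

The maps in Proposition \ref{KD} (iv) commute with $\Gamma$ and $t$. Comparing the spectral sequences (\ref{ss}) of the three algebras, we get
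\begin{equation}\label{eps}
\varepsilon K_*(D\rtimes\Gamma')[1/m]\cong\varepsilon K_*(C^*(\mu\times\Gamma'))[1/m]\cong\Z[1/m]^{m-1}\otimes\Lambda^*\Gamma',
\end{equation}
in fact for every subgroup $\Gamma'$. So $E^\infty$ has rank at least $(m-1)2^n$, which by Lemma \ref{E2} is the rank of $E^2$. Hence each differential $d^s$ has torsion image, and
\[
\Tors E^{s+1}=(\Tors E^s\cap\ker d^s)/\operatorname{im}d^s .
\]
Together with Lemma \ref{E2}, this gives
\begin{equation}\label{upper}
\#T\leq\#\Tors E^\infty\leq\#\Tors E^2=c_\ell^{\,2^{n-1}}.
\end{equation}
Equality on the right forces all differentials to vanish. Equality on the left forces all torsion elements of $E^\infty$ to lift to torsion elements. So it remains to show that $T\cong(\Z/c_\ell)^{2^{n-1}}$. For $c_\ell=1$ this is clear.

2. The lower bound:

Let $c_\ell>1$, so that $\chi_\ell(\zeta)=1$. By Proposition \ref{sphere}, $K_*(B\rtimes\Gamma')=V\oplus T'$, where $V$ is a $\Q$-vector space and $T'\cong(\Z/g_\ell)^{2^{n-1}}$. These summands are the maximal divisible subgroup and the torsion subgroup, so $\zeta$ preserves them. By the Pimsner--Voiculescu sequence, the torsion of $K_*((B\rtimes\Gamma')\rtimes_\zeta\Z)$ has order at most $(\#(T')^\zeta)^2$.

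On the other hand, we can apply Proposition \ref{sphere} to a basis of $\Gamma'$ together with $\zeta$. It shows that this order is $g_\ell^{2^n}=(\#T')^2$. Hence $\zeta$ acts trivially on $T'$.

Now use induction and restriction for the action of $\mu$ on $B\rtimes\Gamma'$. We have $\ind(T')\subset T$, and so
\[
\res(T)\supset\res(\ind(T'))=mT'\cong(\Z/c_\ell)^{2^{n-1}}.
\]
In view of (\ref{upper}), $\res$ maps $T$ isomorphically onto $mT'$.
\end{proof}

\begin{theorem}\label{Kth}
Let $R$ be a countable integral domain with finite quotients which is neither a field nor exceptional. Put $r_\ell=\dim_{\F_\ell}(\Gamma\otimes\F_\ell)$, and let $T$ be the torsion subgroup of $K_*(\fA[R])$. The following isomorphisms respect the gradings.
\begin{enumerate}
\item $T\cong\bigoplus_{\ell:\,c_\ell>1}\Z/c_\ell\otimes\Lambda^*\Z^{r_\ell-1}$.
\item The class $[1]$ has order $c_0(R)$. If $c_\ell>1$, its $\ell$-component is part of a $\Z/c_\ell$-basis when $\ell$ is invertible in $R$, and is zero otherwise.
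\item $(K_*(\fA[R])/T)[1/m]\cong\Z[1/m]^{m-1}\otimes\Lambda^*\Gamma$.
\item If $\Gamma$ is free abelian, then
\[
K_*(\fA[R])\cong\Big(\Z^{m-1}\oplus\bigoplus_\ell\Z/c_\ell\Big)\otimes\Lambda^*\Gamma.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition \ref{deg} and Lemma \ref{E2}, the $\ell$-part of $T$ is a $\Z/c_\ell$-module. For $c_\ell>1$ it has an exhaustive increasing filtration with quotients $\Z/c_\ell\otimes\Lambda^i\Z^{r_\ell-1}$, $i\geq0$. These are free $\Z/c_\ell$-modules, so the filtration splits.

(ii) The group $H_0(\Gamma;L)$ embeds into $K_0(\fA(R))$, and $[1]$ is the class of $\ind(1)\in L^t$. So it is a torsion element. For $c_\ell>1$, Lemma \ref{E2} identifies its $\ell$-component with $m\delta(1)\in m(\Z/g_\ell)$. By Lemma \ref{delta}, this is a generator if $d_\ell=0$, and it is zero otherwise.

(iii) We have $(1-\varepsilon)(L\otimes\Q)=L^t\otimes\Q$, and this module has zero homology. So $(1-\varepsilon)K_*(\fA(R))[1/m]$ is a torsion group. The complementary summand is the torsion-free group (\ref{eps}) for $\Gamma'=\Gamma$.

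(iv) By Proposition \ref{deg}, $K_*(\fA[R])/T$ has an exhaustive increasing filtration with quotients $E^2_i/\Tors E^2_i$. By Lemma \ref{E2} these embed into the free abelian groups $\Lambda^i\Gamma\otimes J$. So $K_*(\fA[R])/T$ is free, and $T$ is a direct summand. The ranks are given by (iii), and $r_\ell=\infty$ for all $\ell$.
\end{proof}

\subsection{Isomorphism Classes}

An exceptional ring has finite index in the ring of integers of $K$, so the two rings have the same $\sR$ and the same stabilized algebra. By \cite{LiLu}, Theorem 1.2, its K-theory is $\Z^m\otimes\Lambda^*\Gamma$. Moreover $[1]=0$, because $[1]=N(a)[1]$ for all $a\in R^\times$. With this case included, we arrive at the classification.

\begin{theorem}\label{class}
Let $R$ and $R'$ be integral domains with finite quotients which are not fields. Assume that their quotient fields are finitely generated or, more generally, that they are countable with $\Gamma$ and $\Gamma'$ free abelian. Then $\fA[R]\cong\fA[R']$ if and only if
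\begin{enumerate}
\item the numbers $m$ and $m'$ of roots of unity are both equal to $1$ or both greater than $1$,
\item $c(R)=c(R')$, and
\item $c_0(R)=c_0(R')$.
\end{enumerate}
The algebras are stably isomorphic if and only if \textup{(i)} and \textup{(ii)} hold.
\end{theorem}

\begin{proof}
A finitely generated field $K$ is the quotient field of a normal domain of finite type over $\Z$. The unit group of that domain contains $\mu$ and is finitely generated (\cite{Lan}, Chapter 2, \S7). The quotient of $K^\times$ by it embeds into the free abelian group of divisors. So $\Gamma$ is free.

By Theorem \ref{Kth} and the preceding paragraph, both $K_0(\fA[R])$ and $K_1(\fA[R])$ are isomorphic to
\[
F\oplus\bigoplus_\ell(\Z/c_\ell\otimes\Z^\infty),
\]
where $F=0$ if $m=1$ and $F=\Z^\infty$ otherwise. These groups determine, and are determined by, the data in (i) and (ii). By Theorem \ref{Kth} (ii), the position of $[1]$ up to automorphisms is determined by its order $c_0(R)$. The Kirchberg--Phillips theorem completes the proof.
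\end{proof}

\begin{remark}
If $m=1$, then $K_*(\fA[R])=T$, so Theorem \ref{Kth} determines $\fA[R]$ without any assumption on $\Gamma$. For every countable $R$ it also shows that $\fA[R]\cong\mathcal O_2$ if and only if $m=1$ and the numbers $N(a)-1$, $a\in R^\times$, have no common prime divisor. (If $m=1$, then $\chr K=2$, and so $c(R)=c_0(R)$.) If $m>1$ and $\Gamma$ is not free, we do not claim a complete classification.
\end{remark}

\section{Rings in Global Fields}

We conclude by evaluating the invariants. Let $K$ be a global field, and let $S$ be a finite non-empty set of places which contains the archimedean ones. The ring $\mathfrak o_S$ consists of the elements which are integral outside $S$. It is exceptional precisely when all places in $S$ are complex. For a place $v$ which is not complex, let $m_v$ be the number of roots of unity in $K_v$.

\begin{theorem}\label{Sint}
If $S$ contains a place which is not complex, then
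\[
K_*(\fA[\mathfrak o_S])\cong(\Z^{m-1}\oplus\Z/c)\otimes\Lambda^*\Gamma,\qquad c=\frac1m\gcd\{m_v: v\in S\text{ not complex}\}.
\]
The order of $[1]$ is the largest divisor of $c$ which is invertible in $\mathfrak o_S$.

In particular, let $K$ be a function field with field of constants $\F_q$, and let $f$ be the greatest common divisor of the degrees of the places in $S$. Then $m=q-1$, and both $c$ and the order of $[1]$ are equal to $(q^f-1)/(q-1)$.
\end{theorem}

\begin{proof}
Let $\ell\neq\chr K$. With normalized absolute values, the product formula gives $N(a)=\prod_{v\in S}|a|_v$. For a number field we also have
\[
\det(a\mid R_\ell)=N_{K/\Q}(a)\prod_{v\in S,\ v\mid\ell}N_{K_v/\Q_\ell}(a)^{-1},
\]
while for a function field the determinant is $1$. Hence $\chi_\ell(a)^{-1}=\prod_{v\in S}\psi_v(a)$, with the continuous characters $\psi_v\colon K_v^\times\to\Z_\ell^*$ given by
\[
\psi_v(x)=\begin{cases}1&v\text{ complex},\\ \operatorname{sgn}x&v\text{ real},\\ |x|_v&v\text{ non-archimedean},\ v\nmid\ell,\\ |x|_v\,N_{K_v/\Q_\ell}(x)&v\mid\ell.\end{cases}
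\]
By weak approximation, $\chi_\ell\equiv1$ modulo $\ell^e$ if and only if the same holds for each $\psi_v$.

For $v$ not complex and $e\geq1$, we claim that $\psi_v\equiv1$ modulo $\ell^e$ if and only if $\ell^e\mid m_v$. For real $v$ this is clear, and for $v\nmid\ell$ it is Hensel's lemma. For $v\mid\ell$ the congruence says that all norms from $K_v$ lie in $\ell^\Z(1+\ell^e\Z_\ell)$. This is the norm group of the field of $\ell^e$-th roots of unity over $\Q_\ell$. By local class field theory (\cite{Neu}, V \S1), the inclusion holds if and only if $K_v$ contains that field.

So $g_\ell$ is the $\ell$-part of the greatest common divisor of the $m_v$. This divisor is a multiple of $m$, and for a function field it is prime to the characteristic. Thus $c(\mathfrak o_S)=c$, and Theorem \ref{Kth} applies. For function fields we have $m_v=q^{\deg v}-1$.
\end{proof}

\begin{remark}
Let $R=\Z_{(p)}$, with $p$ odd. Here $h=p-1$ in Observation \ref{obs}, and $\chi_p(-1)=-1$. So $c(R)=c_0(R)=(p-1)/2$, and no two of the algebras $\fA[\Z_{(p)}]$ are stably isomorphic.

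For $\Z[i,1/13]$ we find $c=3$ and $c_0=1$. Its algebra is stably isomorphic to $\fA[\Z_{(7)}]$, but not isomorphic to it. For the functions in $\F_4(T)$ which are regular outside one place of degree two, we find $c=c_0=5$. The algebra of this ring is isomorphic to $\fA[\Z_{(11)}]$.
\end{remark}

By definition, $c_0(R)$ divides $c(R)$ and is prime to the quotient. For $m>1$ and finite $c(R)$ there is no further restriction.

\begin{proposition}
Let $c$ be a positive integer and $c_0$ a divisor of $c$ which is prime to $c/c_0$. Then there is a ring $R$ of $S$-integers in a number field with $c(R)=c$ and $c_0(R)=c_0$.
\end{proposition}

\begin{proof}
By Dirichlet's theorem and the Chinese remainder theorem, there are primes $p_1,p_2$ with $\gcd(p_1-1,p_2-1)=2c$, and there is a prime $p_3\equiv-1$ modulo $4c$. None of them divides $2c$. For $\ell\mid c_0$ let $F_\ell$ be the field of $2c$-th roots of unity over $\Q_\ell$. Let $n$ be an even common multiple of the degrees $[F_\ell:\Q_\ell]$.

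By weak approximation and Krasner's lemma, there is a totally imaginary field $K$ of degree $n$ in which $p_1,p_2,p_3$ split completely, and whose completions above each $\ell\mid c_0$ are all isomorphic to $F_\ell$. As $m$ divides each $p_i-1$, we have $m=2$. Let $S$ consist of the archimedean places and the places dividing $c_0p_1p_2$. The greatest common divisor in Theorem \ref{Sint} is then $2c$, and the primes invertible in $\mathfrak o_S$ are those dividing $c_0p_1p_2$.
\end{proof}

\end{document}
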